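\documentclass[12pt]{amsart}

\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\numberwithin{equation}{section}

\begin{document}

\title[On square units in $\Z_2$-extensions]
{On square units in $\Z_2$-extensions of real quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $k_n$ be a layer of the $\Z_2$-extension of a real quadratic field.
  Sasaki found a criterion for a unit of $k_n$ to be a square.
  We give a short elementary proof of it, by descending from $k_{n+1}$
  to $\Q$ in one step.
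  We also prove his three leading restrictions on the class numbers of
  the layers without his iteration, Sinnott's index formula, or a computer.
\end{abstract}
\maketitle

\section{Introduction}

Let $m>1$ be an odd square-free integer, and let
\[
  \Q(\sqrt m)=k=k_0\subset k_1\subset k_2\subset\dots\subset k_\infty
\]
be the cyclotomic $\Z_2$-extension.
Thus $k_n=k\B_n$, where $\B_n=\Q(\zeta_{2^{n+2}}+\zeta_{2^{n+2}}^{-1})$
and $\zeta_d=\exp(2\pi\sqrt{-1}/d)$.
Write $2^{a_n}$ for the order of the $2$-class group $A_n$ of $k_n$.
For large $n$, the difference $a_{n+1}-a_n$ equals the Iwasawa invariant
$\lambda_2(k)$ (see \cite[Chapters~7 and~13]{washington}),
which Greenberg~\cite{greenberg} conjectured to be zero.

Sasaki~\cite{sasaki} studied $a_n$ for small $n$ by repeatedly
extracting square roots of cyclotomic units.
His main theorem tells when a root can be extracted.
To state it, let $E_n$ be the unit group of $k_n$,
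let $\gamma\in\Gal(k_\infty/k)$ be induced by cubing the roots of unity
of $2$-power order,
and let $\tau$ be the automorphism of $k_\infty$ which negates $\sqrt m$
and fixes $\B_\infty=\bigcup_n\B_n$.

\begin{theorem}[{\cite[Theorem~5.1]{sasaki}}]
  \label{thm:main}
  Let $n\ge0$, let $m=p_1\dotsm p_t$ be the prime factorization, and put
  $L=k_{n+1}(\sqrt{p_1},\dots,\sqrt{p_t})$.
  Choose odd primes $\mathfrak q_1,\dots,\mathfrak q_t$ of $k_n$,
  unramified in $L$, whose Artin symbols generate $\Gal(L/k_n)$.
  A unit $v\in E_n$ lies in $E_n^2$ exactly when
  \begin{enumerate}
    \item $v^{1+\gamma}=a^2$ for some $a\in E_n$,
    \item $v^{1+\tau}=b^2$ for some $b\in E_n$,
    \item $a^{1+\tau}=b^{1+\gamma}$,
    \item $v>0$, and
    \item $v$ is a quadratic residue modulo each $\mathfrak q_i$.
  \end{enumerate}
  If $m$ is a prime with $m\equiv1\pmod4$, then \textup{(5)} may be omitted.
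\end{theorem}

Condition (3) does not depend on the signs of $a$ and $b$.
Sasaki assumes in addition that the $\mathfrak q_i$ split in $k_n/\Q$,
and that $m\equiv1\pmod8$ if $m$ is a prime.
His $\mathfrak q_i$ are odd, since the primes above $2$ ramify in $k_{n+1}/k_n$.

The only earlier proof known to us is Sasaki's.
It shows that $k_{n+1}(\sqrt v)/\Q$ is Galois, then that it is abelian,
and then that its group splits as a direct product.
This produces a subfield of degree at most $2$, whose ramification is
controlled with the help of a lemma on total positivity.
We stay inside $k_{n+1}$ and construct an element $z$ for which
$vz^2$ is a positive divisor of $2m$.
The auxiliary Galois group, its splitting, and the positivity lemma
are then unnecessary.

The construction of $z$ is the classical averaging argument for
Hilbert's Theorem~90 in Speiser's form;
see \cite[Theorem~2]{dmss} for the version with two generators in a
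biquadratic extension.
Testing a unit by means of an associated rational number is also classical
for biquadratic fields~\cite{kubota}.
Our relations \eqref{eq:relations} are the counterparts of those which
Sasaki checks for lifts of $\gamma$ and $\tau$,
and our two remarks on odd valuations come from
\cite[Propositions~2.13 and~2.14]{sasaki}.

Sasaki's leading applications are the following restrictions.
For a prime $m=p$, let $\eps'>1$ be the fundamental unit of
$k'=\Q(\sqrt{2p})$, let $N\eps'$ be its norm, and put
\[
  \xi=N_{\Q(\zeta_{8p})/k(\zeta_8)}(1-\zeta_{8p}).
\]

\begin{theorem}[{\cite[Theorem~1.1]{sasaki}}]
  \label{thm:17}
  Suppose that $m=p\equiv17\pmod{32}$ is a prime and $(a_1,a_2)=(1,3)$.
  Then $a_n=3$ for every $n\ge2$.
\end{theorem}

\begin{theorem}[{\cite[Theorems~1.2 and~1.3]{sasaki}}]
  \label{thm:sign}
  Suppose that $m=p\equiv1\pmod{16}$ is a prime.
  \begin{enumerate}
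    \item If $N\eps'=-1$, $a_1\ge3$ and $\xi<0$,
    then $a_n=a_1$ for every $n\ge1$, so $\lambda_2(k)=0$.
    \item If $N\eps'=1$ and $a_1\ge1$, then $a_2>a_1$.
    \item If $N\eps'=1$, $a_1\ge2$ and $\xi<0$,
    then $a_2=a_1+1$ and $\lambda_2(k)\le1$.
  \end{enumerate}
\end{theorem}

In \cite{sasaki}, both rest on Sinnott's index formula and the iteration.
Theorem~\ref{thm:17}, a special case of which is credited there to Kumakawa,
is read off from tables produced by a computer.
We obtain both by short calculations in a cyclic Iwasawa module.
The tools for this part are standard.
For related work on these fields see \cite{ozakitaya,fukudakomatsu},
and for cyclicity criteria see \cite{mouhib,itohkumakawa}.
We claim no novelty for the auxiliary statements of Section~\ref{sect:prime},
which may overlap with those papers.

Section~\ref{sect:sq} contains the whole proof of Theorem~\ref{thm:main}.
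Section~\ref{sect:prime} treats Theorems~\ref{thm:17} and~\ref{thm:sign}.
No result of \cite{sasaki} is assumed in either section.

All number fields are taken inside $\C$.
The class number and the unit group of a number field $F$ are denoted by
$h_F$ and $E_F$.

\section{Recognizing squares by descent to $\Q$}
\label{sect:sq}

The idea is to twist $\gamma$ and $\tau$ by $a/v$ and $b/v$,
and to take a common fixed vector.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  If $v=u^2$ with $u\in E_n$, then all five conditions hold with
  $a=u^{1+\gamma}$ and $b=u^{1+\tau}$.

  Conversely, assume (1)--(4).
  Since $b^2\in\B_n$, we have $b^\tau=\pm b$.
  The sign is $+$, for otherwise $mb^2=(b\sqrt m)^2$ would be a square in $\B_n$,
  whereas it has valuation $1$ at a prime of $\B_n$ above $p_1$.

  Define $\Q$-linear maps $g,h\colon k_{n+1}\to k_{n+1}$ by
  \[
    g(x)=\frac av\,x^\gamma,\qquad h(x)=\frac bv\,x^\tau.
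  \]
  They satisfy
  \begin{equation}
    \label{eq:relations}
    g^{2^{n+1}}=1,\qquad h^2=1,\qquad gh=hg.
  \end{equation}
  Indeed, $g^{2^{n+1}}$ is multiplication by
  $N_{k_n/k}(a/v)^2=N_{k_n/k}(v^{\gamma-1})=1$,
  the map $h^2$ is multiplication by $b^2/v^{1+\tau}=1$, and (3) gives
  \[
    gh(x)=\frac{b^\gamma}{a}\,x^{\gamma\tau}
    =\frac{a^\tau}{b}\,x^{\gamma\tau}=hg(x).
  \]

  The map $(1+h)(1+g+\dots+g^{2^{n+1}-1})$ is non-zero,
  because the distinct automorphisms $\gamma^i\tau^j$ of $k_{n+1}$ are
  linearly independent over $k_{n+1}$.
  Let $z$ be one of its non-zero values.
  By \eqref{eq:relations} we have $g(z)=h(z)=z$,
  that is, $z^\gamma=vz/a$ and $z^\tau=vz/b$.
  Hence
  \[
    r=vz^2
  \]
  is fixed by $\gamma$ and $\tau$, so it is rational.
  It is positive by (4).
  After multiplying $z$ by a rational number, $r$ is a square-free integer.
  As $v$ is a unit, $(r)=(z)^2$.
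  So every prime factor of $r$ ramifies in $k_{n+1}$, and $r\mid2m$.
  Since $\sqrt2\in k_1$, we conclude that
  \[
    \sqrt v=\pm\sqrt r/z\in L.
  \]

  If (5) holds, the Artin symbols of the $\mathfrak q_i$ fix $\sqrt v$,
  and so $\sqrt v\in E_n$.

  If instead $m\equiv1\pmod4$ is a prime, then $L=k_{n+1}=k_n(\sqrt\beta)$
  with $\beta=2+\zeta_{2^{n+2}}+\zeta_{2^{n+2}}^{-1}$.
  Thus $v$ or $v\beta$ is a square in $k_n$.
  But $\beta$ generates the prime of $\B_n$ above $2$, which is unramified in $k_n$.
  So $v\beta$ has valuation $1$ at a prime of $k_n$, and it is $v$ that is a square.
\end{proof}

\section{Class numbers when $m$ is a prime}
\label{sect:prime}

From now on $m=p\equiv1\pmod{16}$ is a prime.
Recall that $h_{\B_1}=h_{\B_2}=1$, that $h_k$ is odd,
and that the fundamental unit $\eps>1$ of $k$ has norm $-1$.
The prime $2$ splits in $k$, and both its factors are totally ramified in $k_\infty$.

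Let $M$ be the maximal totally real abelian pro-$2$-extension of $k_\infty$
unramified outside $2$.
Put $\X=\Gal(M/k_\infty)$, and let $X$ be the quotient of $\X$
belonging to the maximal unramified subextension.
Both are modules over $\Lambda=\Z_2[[\gamma-1]]$,
a local ring with maximal ideal $\mathfrak m=(2,\gamma-1)$.
Put $\nu_n=1+\gamma+\dots+\gamma^{2^n-1}$ and $\pi=\nu_1=1+\gamma$, so that
\[
  \nu_2=\pi(1+\gamma^2)=\pi^3-2\gamma\pi.
\]

Besides class field theory, we use three classical results.
\begin{itemize}
  \item (Iwasawa; see \cite[\S13.3]{washington}.)
  Since every ramified prime of $k_\infty/k$ is totally ramified,
  there is a submodule $Y\subseteq X$ with $A_n\simeq X/\nu_nY$ for all $n\ge0$.
  Here $Y=X$, because $A_0=0$.
  \item (Chevalley; see \cite[Theorem~1]{lemmermeyer}.)
  If $K/F$ is a quadratic extension of totally real number fields with $\rho$
  ramified primes, the number of ideal classes of $K$ fixed by $\Gal(K/F)$ is
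  \begin{equation}
    \label{eq:chevalley}
    \frac{2^{\rho-1}h_F}{(E_F:E_F\cap N_{K/F}K^\times)}.
  \end{equation}
  \item (Dirichlet; see \cite[Theorem~152]{hecke}.)
  If $\chi$ is the character of $k'$, then
  $(\eps')^{2h_{k'}}=\prod_{0<j<8p}\lvert1-\zeta_{8p}^j\rvert^{-\chi(j)}$.
  As $1-\zeta_{8p}$ is a unit, this means
  \begin{equation}
    \label{eq:dirichlet}
    N_{\Q(\zeta_{8p})/k'}(1-\zeta_{8p})=(\eps')^{-h_{k'}}.
  \end{equation}
\end{itemize}

Embed $k$ in $\Q_2$, take $u=\pm\eps$ with $u\equiv1\pmod4$,
and let $s+2$ be the $2$-adic valuation of $u-1$.
We begin with the coinvariants of the two modules.

\begin{lemma}
  \label{lem:coinv}
  The groups $\X/(\gamma-1)\X$ and $X/(\gamma-1)X$ are cyclic,
  of orders $2^{s+1}$ and $2^s$ respectively.
\end{lemma}
\begin{proof}
  Let $M_0$ be the largest subfield of $M$ abelian over $k$.
  Since $h_k$ is odd, class field theory identifies $\Gal(M_0/k)$ with the quotient of
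  $\Z_2^\times\times\Z_2^\times$ by the closed subgroup generated by
  $(-1,-1)$ and $(u,-u^{-1})$.
  The two factors give the inertia groups above $2$,
  and $(x,y)$ fixes $k_\infty$ exactly when $xy=\pm1$.
  Using $(-1,-1)$ to make $x\equiv1\pmod4$, and taking $(x,xy)$ as coordinates, we get
  \[
    \X/(\gamma-1)\X=\Gal(M_0/k_\infty)\simeq
    \bigl((1+4\Z_2)\times\{\pm1\}\bigr)\big/\,\overline{\langle(u,-1)\rangle}.
  \]
  This group has order $2^{s+1}$ and is generated by $(5,1)$.
  Both inertia groups meet it in the image of the factor $\{\pm1\}$.
  Hence $X/(\gamma-1)X\simeq(1+4\Z_2)/\overline{\langle u\rangle}$, which has order $2^s$.
\end{proof}

By Nakayama's lemma, we may therefore identify $\X$ with a quotient ring $S$ of $\Lambda$,
and $X$ with a quotient ring $R$ of $S$. Then
\begin{equation}
  \label{eq:ring}
  A_n\simeq R/\nu_nR,\qquad\text{and}\qquad
  a_1\ge1\iff R\ne0\iff s\ge1.
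\end{equation}
This is already enough for the first restriction.

\begin{proof}[Proof of Theorem~\ref{thm:17}]
  As $p\equiv17\pmod{32}$, there are four primes of $\B_\infty$ above $p$.
  Choose an inertia group $\{1,\tau_i\}\subseteq\Gal(M/\B_\infty)$ above each.
  The involutions $\tau_1,\dots,\tau_4$ generate this pro-$2$-group,
  since $\B_\infty$ has no totally real quadratic extension unramified outside $2$.
  (The maximal totally real pro-$2$-extension of $\Q$ unramified outside $2$
  has only one quadratic subfield, so it is procyclic and equals $\B_\infty$.)
  No $\tau_i$ lies in the subgroup $\X$ of index $2$.
  So $\X$ is generated by the words of even length,
  hence by $\tau_1\tau_2$, $\tau_1\tau_3$ and $\tau_1\tau_4$.

  Thus the local ring $S/2S$ has at most $8$ elements,
  and so $\pi^3=2f$ for some $f\in S$.
  Since $s\ge1$, Lemma~\ref{lem:coinv} gives a ring homomorphism $S\to\Z/4\Z$
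  with $\gamma\mapsto1$.
  It sends $2f=\pi^3$ to $0$, so $f$ is not a unit.

  Now work in $R$, whose maximal ideal is $\pi R$ because $a_1=1$.
  Writing $f=\pi w$, we have
  \[
    \pi^3=2\pi w,\qquad\nu_2=2\pi(w-\gamma).
  \]
  The local ring $R/\nu_2R$ has order $8$, so $\pi^3\in\nu_2R$.
  As $\lvert R/\pi^3R\rvert\le8$, it follows that $\pi^3R=\nu_2R$.
  This ideal contains $\pi^3-\nu_2=2\gamma\pi$, whence
  \[
    2\pi\in2\pi wR=2\pi(w-\gamma)R.
  \]
  The residue field is $\F_2$, so one of $w$ and $w-\gamma$ is a non-unit.
  Therefore $2\pi=0$ and $\nu_2=0$ in $R$, and $A_n\simeq R$ for all $n\ge2$.
\end{proof}

Next we decide when the class number grows from $k_1$ to $k_2$.

\begin{proposition}
  \label{prop:growth}
  If $N\eps'=1$, then $a_2>a_1$ is equivalent to $s\ge1$.
  If $N\eps'=-1$, it is equivalent to $s\ge2$.
\end{proposition}
\begin{proof}
  By \eqref{eq:ring} and Nakayama's lemma,
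  \begin{equation}
    \label{eq:growth}
    a_2>a_1\iff\pi R\ne0\iff\lvert R/\pi\mathfrak mR\rvert>\lvert A_1\rvert.
  \end{equation}
  Since $\pi\mathfrak m=(\nu_2,\gamma^2-1)$, the order of $R/\pi\mathfrak mR$ is that of
  $A_2/(\gamma^2-1)A_2$, which is the number of elements of $A_2$ fixed by $\gamma^2$.
  So by \eqref{eq:chevalley} with $\rho=2$, we have $a_2>a_1$ if and only if
  every $e\in E_1$ is a norm from $k_2$.

  By Hasse's norm theorem, this is a condition at the two primes above $2$.
  At either of them, the norm residue symbol of $e$ equals that of
  $e^{1+\gamma}\in\Z_2^\times$ in $\B_2\Q_2/\Q_2$,
  which is trivial exactly when $e^{1+\gamma}\equiv\pm1\pmod{16}$.
  At either prime, this congruence holds for $\eps^2$ exactly when $s\ge1$,
  and for $\eps$ exactly when $s\ge2$.
  As $\eps^2\in E_1^{1+\gamma}\subseteq\pm\eps^{\Z}$, it remains to see that
  $e^{1+\gamma}=\pm\eps$ is solvable in $E_1$ if and only if $N\eps'=-1$.

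  A solution $e$ has norm $-1$ over $\Q$, and so does the unit $N_{k_1/k'}(e)$ of $k'$.
  Conversely, if $N\eps'=-1$, then $v=\eps\eps'(1+\sqrt2)$ satisfies
  (1)--(4) of Theorem~\ref{thm:main} with $a=\eps$ and $b=1+\sqrt2$,
  and $e=\sqrt v$ is a solution.
\end{proof}

The role of the sign of $\xi$ is to make $X$ procyclic.
The facts on $h_{k'}$ and $\xi^4$ derived below are contained in
\cite[Propositions~6.2 and~6.3]{sasaki},
and reduction modulo a prime above $p$ is used one layer lower in
\cite[Proposition~6.1]{sasaki}.

\begin{proposition}
  \label{prop:cyclic}
  Under the hypotheses of Theorem~\ref{thm:sign}~\textup{(1)} or~\textup{(3)},
  the ring $R$ is a quotient of $\Z_2$.
\end{proposition}
\begin{proof}
  Both $\gamma$ and $\tau$ act as $-1$ on $A_1$, since $h_k$ and $h_{\B_1}$ are odd.
  So $\Gal(k_1/k')=\langle\gamma\tau\rangle$ acts trivially,
  and the Hilbert $2$-class field of $k_1$ is abelian over $k'$.
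  As $k_1/k'$ is unramified, $2^{a_1+1}$ divides $h_{k'}$.
  In both cases we obtain $8\mid h_{k'}$ and $(N\eps')^{h_{k'}/8}=1$.

  Write $\zeta_{8p}=\omega\theta$, with $\omega$ of order $8$ and $\theta$ of order $p$.
  The norm of $1-\omega\theta$ to $\Q(\omega)$ is $(1-\omega^p)/(1-\omega)=1$.
  Its norm to $\Q(\theta)$ is $(1-\theta^8)/(1-\theta^4)$,
  so its norm to $k$ is $1$, because $2$ is a square modulo $p$.
  Its norm to $k_1$ is $\xi\bar\xi=\xi^2$.
  Hence $\gamma$ and $\tau$ both invert $\xi^2$, so $\xi^2\in k'$,
  and \eqref{eq:dirichlet} reads $\xi^4=(\eps')^{-h_{k'}}$.
  Since $\xi<0$, we get $\xi=-(\eps')^{-h_{k'}/4}$.

  Let $\mathfrak P$ be a prime of $\Q(\zeta_{16p})$ above $p$; its residue field is $\F_p$.
  Modulo $\mathfrak P$ we have $\theta\equiv1$ and $\sqrt{2p}\equiv0$,
  and so $(\eps')^2\equiv N\eps'$.
  As $\xi$ is a product of $(p-1)/2$ factors $1-\omega\theta^j$,
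  \[
    (1-\omega)^{(p-1)/2}\equiv\xi\equiv-(N\eps')^{h_{k'}/8}=-1\pmod{\mathfrak P}.
  \]
  Take $\zeta$ with $\zeta^2=\omega$, and consider the unit
  $c=\zeta^{-1}(1-\zeta^3)/(1-\zeta)$ of $\B_2$. Then
  \[
    c^{1+\gamma}=\zeta^{-4}\,\frac{1-\zeta^9}{1-\zeta}
    =\frac{1-\omega}{\zeta^4(1-\zeta)^2}
  \]
  is a quadratic non-residue modulo $\mathfrak P$.
  Since $k_2/\B_2$ is ramified above $p$, it is not a norm from $k_2$.
  Thus $1+\gamma$ does not annihilate the elementary abelian $2$-group
  $E_{\B_2}/(E_{\B_2}\cap N_{k_2/\B_2}k_2^\times)$,
  whose order must then be at least $4$.

  By \eqref{eq:chevalley} with $\rho=4$, at most two elements of $A_2$ are fixed by $\tau$.
  Since $\tau$ acts as $-1$, the ring $R/(2,\pi^3)R\simeq A_2/2A_2$ has order at most $2$.
  So $\pi\in2R+\pi^3R$, which forces $\pi\in2R$.
  Hence $R/2R=\F_2$, and $1$ generates $R$ over $\Z_2$.
\end{proof}

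\begin{proof}[Proof of Theorem~\ref{thm:sign}]
  Part (2) follows from \eqref{eq:ring} and Proposition~\ref{prop:growth}.
  In (1) and (3), $R$ is a quotient of $\Z_2$, so $\lambda_2(k)\le1$.
  Also $\pi\in4R$, because $a_1\ge2$.
  Therefore $\gamma-1=\pi-2$ and $1+\gamma^2=\pi^2-2\gamma$ both generate $2R$.
  The first fact gives $s=1$ by Lemma~\ref{lem:coinv},
  and the second gives $a_2\le a_1+1$.
  Now Proposition~\ref{prop:growth} yields $a_2=a_1+1$ in case (3),
  and $a_2=a_1$ in case (1).
  In case (1), $\pi R=0$ by \eqref{eq:growth},
  so $A_n\simeq R$ for all $n\ge1$.
\end{proof}

\end{document}
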